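# Safe Flow Paths in DAGs by a Single Scan

Claude

*Autonomous unpublished manuscript*

**Abstract.** A path in a directed acyclic flow graph is *safe* if every decomposition of the flow contains it as a subpath. For a graph with $n$ vertices and $m$ edges, Khan and Tomescu [ESA22] showed how to report all maximal safe paths explicitly in $O(m+out_R)$ time, in an optimal concise form in $O(m+out_C)$ time, and with constant space per path in $O(m+out_O\log n)$ time. Here $out_R$, $out_C$ and $out_O$ are the respective output sizes. Their proof uses three algorithms, each of which has to suppress duplicate and non-maximal paths.

We derive all three bounds from one short loop. Tying a heaviest incoming edge to a heaviest outgoing edge at each internal vertex partitions the edges into paths, which we call *strands*. Every safe path belongs to exactly one strand, and its maximality can be tested on a single path through that strand. Independent two-pointer scans, one per strand, therefore find each maximal safe path exactly once and find nothing else.

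## 1 Introduction

A flow in a directed acyclic graph (DAG) is a sum of weighted source-to-sink paths, usually in many different ways. For routing, any of these decompositions may do. In RNA assembly, however, the paths stand for the transcripts in a sample, and the flow does not reveal which decomposition is the true one. One can still report the subpaths on which all decompositions agree.

### 1.1 Problem Definition and Related Work

In the framework of Tomescu and Medvedev [14], a partial solution is *safe* if it is part of every solution. Ma et al. [8] showed how to test whether given edges lie on a common path in every flow decomposition. Khan et al. [6] characterized safe paths by their *excess flow*, and enumerated them by running two pointers along an arbitrary decomposition. That decomposition can be much larger than the output, and the scans can return repeated and non-maximal paths.

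Khan and Tomescu [7] obtained the output-sensitive bounds stated above. For the raw output, they pass a trie of safe paths from vertex to vertex in topological order, pruning it on the way. For the concise output, they add marks and partially built paths to these tries and distinguish five cases. For the third output, they search outwards from *representative edges*, with separate procedures for "trivial" and "non-trivial" paths. Ahmed et al. [1] implemented the algorithms, correcting the pseudocode of the second and adding checks against duplicates to the third. We know of no simpler treatment since.

### 1.2 Our results

We reprove the three theorems of [7] without assuming any result of that paper.

1. **A partition of the safe paths.** Each safe path belongs to exactly one strand (Theorem 4). This removes the need for tries, marks, the trivial/non-trivial distinction and duplicate detection.
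2. **Raw representation.** Scanning the strands takes $O(m+out_R)$ time and uses only lists (Theorem 5).
3. **Optimal concise representation.** The same scan gives a concise representation within a factor two of the minimum length. A greedy pass then reaches the exact minimum, in $O(m+out_C)$ time overall (Theorem 9).
4. **Optimal representation.** The same scan with binary search takes $O(m+out_O\log n)$ time (Theorem 10).

Several ingredients come from earlier work. The excess flow and the two-pointer scan are from [6]. Lemma 3 condenses the merge-diverge argument of [7], and the representative edges and the forests of Section 6 are also from [7]. Lemma 7 is the classical exchange argument for superstrings [13, 4]; merging by longest overlap was applied to paths in DAGs in [9]. Strands resemble heavy paths in trees [12]. Similar roles are played in other safety problems by macrotigs [5] and by paths collapsed in a pair of dominator trees [10, 11]. Our contribution is the partition by strands and its use to obtain all three bounds.

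## 2 Preliminary

Let $G$ be a DAG with $n$ vertices, $m$ edges and no isolated vertex, so $n=O(m)$. Each edge $e$ carries flow $f(e)>0$. A vertex $v$ is *internal* if it is neither a source nor a sink. Its inflow then equals its outflow, and we write $f(v)$ for this value. Adding, subtracting or comparing flow values takes constant time.

A path $p$ is a nonempty sequence of consecutive edges, drawn from left to right, and $|p|$ is its number of edges. A *flow decomposition* is a set of positively weighted source-to-sink paths whose weights sum to $f(e)$ on every edge $e$. A path is *safe* if every decomposition has a path containing it. Single edges are safe, and so are subpaths of safe paths. A safe path is *left* (*right*) *maximal* if no edge can be safely added on its left (right), and *maximal* if it is both. Let $\mathcal M$ be the set of maximal safe paths.

There are three output formats. Each also lists the excess flow, defined below, of every $p\in\mathcal M$.

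- The *raw* representation writes out every path, and has size $out_R=\sum_{p\in\mathcal M}|p|$.
- A *concise* representation is a *cover*, meaning a collection of paths that contains each $p\in\mathcal M$ as a subpath, together with the position of each $p$. We let $out_C$ be the minimum total length of a cover.
- The *optimal* representation uses $O(1)$ words per path (Section 6), and $out_O=|\mathcal M|$.

Members of $\mathcal M$ on a common path start at different edges, so $out_O\le out_C\le out_R$.

Let $p=e_1\cdots e_k$, and let $v_t$ be the vertex between $e_t$ and $e_{t+1}$. The *excess flow* of $p$ is
$$f_p=\sum_{t=1}^{k}f(e_t)-\sum_{t=1}^{k-1}f(v_t).\tag{1}$$
Thus adding an edge $e$ at an endpoint $v$ of $p$ lowers the excess flow by $f(v)-f(e)\ge0$. For completeness we prove the known characterization, using a folklore construction of decompositions.

**Theorem 1** (Khan et al. [6]). *The least total weight that a flow decomposition can give to the paths containing $p$ is $\max(f_p,0)$. In particular, $p$ is safe iff $f_p>0$.*

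*Proof.* Put $\ell_t=f(v_t)-f(e_{t+1})$, so that $f_p=f(e_1)-\sum_t\ell_t$. The paths through $e_1$ weigh $f(e_1)$, and those leaving $p$ at $v_t$ weigh at most $\ell_t$. This gives the lower bound.

To attain it, view each edge $e$ as the interval $[0,f(e))$. At each internal vertex $v$, tile $[0,f(v))$ once with the incoming edges and once with the outgoing edges, and let every point pass straight across. Each point then follows a source-to-sink path, and weighting each path by the measure of its points gives a decomposition. At $v_t$, place $e_t$ first and $e_{t+1}$ last. A point $x$ of $e_t$ continues on $e_{t+1}$ iff $x\ge\ell_t$, and it then arrives at $x-\ell_t$. So the points of $e_1$ that follow all of $p$ form the interval $[\sum_t\ell_t,f(e_1))$. ∎

We use one external result, and only in Section 6.

**Theorem 2** (Level ancestors [2]). *After $O(n)$ preprocessing of a rooted forest on $n$ vertices, the ancestor of any vertex at any given depth can be found in $O(1)$ time.*

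## 3 Structure of Safe Paths

**Lemma 3.** *If $e$ precedes $e'$ on a safe path, then $e$ is the unique heaviest edge entering its head $u$, or $e'$ is the unique heaviest edge leaving its tail $v$.*

*Proof.* Let $p$ be the safe subpath that starts with $e$ and ends with $e'$. Growing $p$ rightwards from $e$, and leftwards from $e'$, gives respectively
$$f_p\le f(e)-\bigl(f(v)-f(e')\bigr),\qquad f_p\le f(e')-\bigl(f(u)-f(e)\bigr).$$
If the claim fails, then $f(u)\ge2f(e)$ and $f(v)\ge2f(e')$. Adding the two inequalities yields $f_p\le0$, a contradiction. ∎

At each internal vertex $v$, fix a heaviest incoming edge $\mathrm{in}(v)$ and a heaviest outgoing edge $\mathrm{out}(v)$, breaking ties arbitrarily. We call these edges *in-heavy* and *out-heavy*, respectively. By (1) and Theorem 1:

> **(H)** If a safe path can be safely extended to the left (right) at its endpoint $v$, then it can be safely extended by $\mathrm{in}(v)$ (by $\mathrm{out}(v)$).

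Now make $\mathrm{out}(v)$ the successor of $\mathrm{in}(v)$ at every internal vertex $v$. Each edge gets at most one successor and one predecessor, so the edges of $G$ are partitioned into paths. These are the **strands**.

The **spine** of a strand $S$ is obtained from $S$ by prepending in-heavy edges until a source is reached, and appending out-heavy edges until a sink is reached. A **window** of $S$ is a subpath of its spine that has an edge in $S$. By construction:

> **(S)** The last edge of $S$ is not in-heavy, but all spine edges before it are. The first edge of $S$ is not out-heavy, but all spine edges after it are.

**Theorem 4** (Partition). *Every safe path is a window of exactly one strand. It is left (right) maximal iff it cannot be safely extended to the left (right) along the spine of that strand.*

*Proof.* Let $p$ be safe. Let $a$ be its first edge that is not in-heavy, or its last edge if there is none, and let $S$ be the strand containing $a$. The edges of $p$ before $a$ are in-heavy, and those after $a$ are out-heavy by Lemma 3. By (S), the spine of $S$ continues from $a$ in the same way in both directions. Hence $p$ is a window of $S$.

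Suppose $p$ is a window of $S'$. If $p$ contains the last edge of $S'$, that edge is $a$ by (S). Otherwise $p$ ends inside $S'$ and all its edges are in-heavy, so $a$ is its last edge. Either way $a\in S'$, and so $S'=S$.

Finally, by (S), a window starts at a source or is preceded on the spine by an in-heavy edge. Likewise, it ends at a sink or is followed by an out-heavy edge. The second claim now follows from (H). ∎

Let $\mathcal M_S$ be the set of maximal safe paths that are windows of $S$, ordered from left to right. These sets partition $\mathcal M$. Every edge of $S$ extends along the spine to a member of $\mathcal M_S$. So $\mathcal M_S$ is nonempty, and its union is a path containing $S$, which we call the **block** $B_S$.

**Example.** Take a path $x_0x_1\cdots x_5$ with flows $2,3,4,3,2$, and add edges $ax_1$, $bx_2$, $x_3c$, $x_4d$ of flow $1$. The long path is a strand, with maximal safe paths $x_0\cdots x_4$ and $x_1\cdots x_5$. Each added edge is a strand by itself. These four strands yield $ax_1x_2x_3$, $bx_2x_3$, $x_2x_3c$ and $x_2x_3x_4d$.

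## 4 Computing the Raw Representation

### 4.1 Algorithm

We compute all $f(v)$, $\mathrm{in}(v)$, $\mathrm{out}(v)$ and the strands in $O(m)$ time, and then scan each strand $S$ separately. Number the spine edges consecutively so that $S=e_1\cdots e_s$; edges to the left of $S$ get indices at most $0$. Write $[i,j]$ for $e_i\cdots e_j$. This path is a window iff $i\le s$ and $j\ge1$.

```
Scan(S):
1  i ← 1;  j ← 1
2  while e_j exists:
3      move i to the least index for which [i,j] is safe
4      if i > s: stop
5      move j to the greatest index for which [i,j] is safe
6      report [i,j] and its excess flow;  j ← j+1
```

### 4.2 Correctness

Each reported path is a safe window. By lines 3 and 5 it has no safe extension along the spine, so it lies in $\mathcal M_S$ by Theorem 4. The right ends increase, so no path is repeated.

We claim that, at line 2, all members of $\mathcal M_S$ ending before $e_j$ have been reported. This holds initially, since no window ends before $e_1$. Consider a member $[i^*,j^*]$ with $j^*\ge j$. After line 3 we have $i\le i^*\le s$, so the scan does not stop. If line 5 moves $j$ to $j^*$ or beyond, then $[i,j]$ contains $[i^*,j^*]$ and hence equals it. Thus the claim is preserved, and the scan ends only when all of $\mathcal M_S$ has been reported.

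### 4.3 Analysis

Move the pointers one edge at a time, keeping $[i,j]$ in a list. New edges are supplied by $\mathrm{in}(\cdot)$ and $\mathrm{out}(\cdot)$, and (1) updates the excess flow in $O(1)$ time per step.

The first execution of line 3 moves $i$ only to the left. Every later execution starts from an unsafe path, so from then on both pointers move only to the right. Neither leaves $B_S$ by more than one edge. Hence the scan takes $O(|B_S|)$ time, apart from writing out the reported paths. Since $\sum_S|B_S|\le out_R$, we obtain the first bound.

**Theorem 5.** *The raw representation of the maximal safe paths of a flow DAG can be computed in $O(m+out_R)$ time.*

## 5 Computing the Optimal Concise Representation

The blocks, with the positions reported by the scans, already form a concise representation. It is close to optimal.

**Lemma 6.** $\sum_S|B_S|\le2\,out_C$.

*Proof.* Fix a minimum cover. Consider the pairs $(S,g)$ in which $g$ is an edge of $B_S$ lying in $S$ or to its right. Some safe window of $S$ ends with $g$. Let $q$ be the longest one, which is left maximal by Theorem 4. Choose a cover path $Q$ containing $q$, and charge $(S,g)$ to the occurrence of $g$ on $Q$.

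This occurrence determines $q$, as the longest safe subpath of $Q$ ending with $g$. In turn, $q$ determines $S$ by Theorem 4. So there are at most $out_C$ such pairs. The pairs with $g$ to the left of $S$ are counted symmetrically. ∎

Hence all scans together take $O(m+out_C)$ time. It remains to glue the blocks optimally. In the example above, gluing reduces the total length from $15$ to $13$.

### 5.1 Overlaps and matchings

For $p,q\in\mathcal M$, the *overlap* of $(p,q)$ is the proper suffix of $p$ that is a prefix of $q$, if there is one. It is unique because $G$ is acyclic. Let $ov(p,q)$ be its length, or $0$ if there is none. A *matching* is a set of pairs from $\mathcal M\times\mathcal M$ that gives each path at most one successor and at most one predecessor. Its *weight* $w$ is the sum of $ov$ over its pairs.

Gluing the matched pairs that overlap gives a cover of length $out_R-w$. No cycle arises, because such a successor starts later in topological order.

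Conversely, given a cover, assign each $p\in\mathcal M$ to one cover path containing it, and match consecutive members along each cover path. As no member contains another, they occupy exactly $out_R-w$ edges of the cover. So a matching of maximum weight yields a minimum cover.

A matching $X$ is *good* if it is contained in a matching of maximum weight. A pair $(p,q)$ is *free* if $p$ has no successor and $q$ has no predecessor in $X$.

**Lemma 7** (Greedy rule). *Let $X$ be good and let $(p,q)$ be free. If no free pair $(p,q')$ or $(p',q)$ has a longer overlap than $(p,q)$, then $X\cup\{(p,q)\}$ is good.*

*Proof.* Let $Y\supseteq X$ have maximum weight. By adding pairs, we may assume that every path has a successor and a predecessor in $Y$. If $(p,q)\notin Y$, then $Y$ contains pairs $(p,q')$ and $(p',q)$, both free with respect to $X$.

Put $k=ov(p,q)$, $\alpha=ov(p,q')\le k$ and $\beta=ov(p',q)\le k$. Of the $k$ edges in the overlap of $(p,q)$, the first $\beta$ are a suffix of $p'$ and the last $\alpha$ are a prefix of $q'$. Hence $ov(p',q')\ge\alpha+\beta-k$. Replacing the two pairs by $(p,q)$ and $(p',q')$ therefore loses no weight. ∎

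**Lemma 8.** *Let $p\in\mathcal M_S$ and $q\in\mathcal M$.*

*(a) If $p^+$ is the next member of $\mathcal M_S$ after $p$, then $ov(p,q)\le ov(p,p^+)$ and $ov(q,p^+)\le ov(p,p^+)$.*

*(b) If $p$ is the last member of $\mathcal M_S$, then any overlap of $(p,q)$ lies to the right of $S$.*

*Proof.* Let $p=[i,j]$, and suppose $(p,q)$ has overlap $[h,j]$. Since $q$ is not contained in $p$, this overlap extends safely to the right within $q$. So $[h,j+1]$ is safe by (H) and (S). After reporting $p$, the scan therefore moves $i$ to some $i'\le h$.

In case (a), $p^+$ starts with $e_{i'}$, which gives the first inequality. The second is its mirror image, because safety, strands and windows are preserved when all edges are reversed. In case (b) the scan stops, so $s<i'\le h$. ∎

### 5.2 Algorithm

Start by matching the consecutive members of every $\mathcal M_S$. By Lemmas 7 and 8(a), this matching is good. Every free pair $(p,q)$ now consists of the last member $p$ of a block and the first member $q$ of a block.

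Let $\sigma(p)$ be the number of edges of $p$ to the right of its strand; these are all out-heavy. Let $\pi(q)$ be the length of the longest out-heavy prefix of $q$. An out-heavy path is determined by its first vertex and its length. So by Lemma 8(b), for $d\ge1$,
$$ov(p,q)=d\iff \sigma(p)\ge d,\ \ \pi(q)\ge d,\ \text{ and } q \text{ starts at } v_d(p),\tag{2}$$
where $v_d(p)$ is the vertex $d$ edges before the end of $p$.

Keep an initially empty stack at each vertex. For $d=n,n-1,\dots,1$, perform the following round.

1. Push each first member $q$ with $\pi(q)=d$ on the stack of its first vertex. Make each last member $p$ with $\sigma(p)=d$ active.
2. For each active $p$ in turn, if the stack of $v_d(p)$ is nonempty, pop a path $q$ from it, match $(p,q)$, and deactivate $p$.

Finally, glue the blocks along these new pairs, and output the resulting paths with the positions found by the scans.

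### 5.3 Correctness and Analysis

By (2), every pair matched in round $d$ has overlap $d$, and no free pair of overlap $d$ survives that round. So each pair has the longest overlap among the free pairs when it is matched, and the matching stays good by Lemma 7. At the end no free pair overlaps, so the weight $w$ is maximum. The glued blocks have total length $out_R-w=out_C$.

Computing $\sigma$ and $\pi$, and bucketing the paths by these values, takes $O(n+\sum_S|B_S|)$ time. Store each block in an array. The last member $p$ of $\mathcal M_S$ then costs $O(1)$ in each of the at most $\sigma(p)\le|B_S|$ rounds in which it is active. Gluing is linear in the total length of the blocks. Lemma 6 now gives the second bound.

**Theorem 9.** *A concise representation of the maximal safe paths of a flow DAG with minimum total length $out_C$ can be computed in $O(m+out_C)$ time.*

## 6 Computing the Optimal Representation

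### 6.1 Representative edges

The format of [7] describes a path by its two end vertices and one *representative edge*. The path is recovered from this edge by following unique heaviest incoming edges to the left and unique heaviest outgoing edges to the right.

Call an edge *weak* if it is not the unique heaviest edge entering its head. By Lemma 3, a safe path is represented by its first weak edge, or by its last edge if none is weak.

For a safe window $[i,j]$ of $S$, this edge lies in $S$. Indeed, $e_1$ is not out-heavy, so by Lemma 3 the window has no weak edge before $e_1$; and if $j>s$, then $e_s$ is weak. One backward pass over each strand stores, for each of its edges, the first weak edge of the strand at or after it. This takes $O(m)$ time in total. The representative of $[i,j]$ is then the edge stored at $e_{\max(i,1)}$ if it exists and lies in $[i,j]$, and is $e_j$ otherwise.

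### 6.2 Data structures

The in-heavy edges form a forest in which the parent of an internal vertex $v$ is the tail of $\mathrm{in}(v)$. The out-heavy edges form a second forest, in which its parent is the head of $\mathrm{out}(v)$. A spine consists of a root path in the first forest, the edge $e_1$, and a root path in the second. Using vertex depths and Theorem 2, we can find any $e_t$, or learn that it does not exist, in $O(1)$ time.

For an edge $e$ with head $v$, put $c(e)=f(e)-f(v)$, taking $f(v)=0$ at sinks. By (1),
$$f_{[i,j]}=c(e_i)+\dots+c(e_{j-1})+f(e_j).$$
In each forest, store at every vertex the sum of $c$ along its root path. The sum of $c$ over a stretch of the spine consists of at most two differences of stored values and possibly $c(e_1)$. So after $O(m)$ preprocessing, the excess flow of any $[i,j]$ is available in $O(1)$ time.

### 6.3 Algorithm and Analysis

Run `Scan` on every strand, reporting endpoints and representative edges. Safety of $[i,j]$ is monotone in each index. Lines 3 and 5 can therefore use doubling followed by binary search [3], which moves a pointer by $d$ positions in $O(\log(2+d))$ time.

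The first move of $i$, and each move of $j$, is no longer than the path about to be reported. Each later move of $i$ is no longer than the path just reported. Thus the total time is
$$O\Bigl(m+\sum_{p\in\mathcal M}\log(2+|p|)\Bigr).$$
Paths with a single edge contribute $O(m)$ to this sum, so the following bound also holds if they are omitted from the output and from $out_O$, as in [7].

**Theorem 10.** *The optimal representation of the maximal safe paths of a flow DAG can be computed in $O(m+out_O\log n)$ time.*

## 7 Space Bounds for the Representations

There are at most $m$ blocks, each has fewer than $n$ edges, and together they form a cover. Hence
$$out_O\le out_C<mn\qquad\text{and}\qquad out_R\le n\cdot out_O<mn^2.$$
These are the worst-case upper bounds of [7], which match the examples of [6].

## 8 Conclusion

Strands split the enumeration of maximal safe paths into independent problems on single paths, and a two-pointer scan solves each of them. Unit steps give the raw representation, unit steps followed by greedy gluing give the minimum concise representation, and binary search gives the optimal representation. The last bound keeps the factor $\log n$ of [7], which now arises only from the two searches in lines 3 and 5.
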